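\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spectra of weighted composition semigroups]{Spectra of generators of arbitrary weighted composition semigroups on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weighted composition operators, semigroups, spectra, isoperimetric inequality}
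\subjclass[2020]{Primary 47A10; Secondary 47A53, 47B33, 47D06}

\begin{abstract}
We characterize the spectrum, the essential spectrum and the Fredholm index of the generator of a weighted composition $C_0$-semigroup on a standard weighted Bergman space. The semiflow may be hyperbolic, parabolic or elliptic, and nothing is assumed about the boundary behavior of the semiflow or of the weights. The answer is given by an isoperimetric inequality for an explicit measure and by the number of ends of that measure. An example shows that one parabolic semiflow already produces, as a spectrum, every closed subset of a left half-plane that is invariant under translations to the left.
\end{abstract}

\maketitle

\section{Introduction}

A $C_0$-semigroup $(T_t)_{t\ge0}$ on a Banach space is determined by its generator $A$, and the inclusion $e^{t\sigma(A)}\subset\sigma(T_t)$ makes $\sigma(A)$ a natural first object to compute; see \cite{EN}. We are concerned with semigroups of weighted composition operators
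$$T_tf=u_t\cdot f\circ\varphi_t$$
on Bergman spaces of the unit disk $\D$. Their generators are first order differential operators, so the resolvent equation can be solved by a quadrature. The problem is to decide when a solution belongs to the space.

In the unweighted case, the eigenvalues of $A$ were related to the Koenigs domain in \cite{Bet,GG,KTZ}, and elliptic semiflows were studied in \cite{QWW}. Spectra of single unweighted composition operators on Hardy spaces were recently described in \cite{CG,GLM}. With weights, hyperbolic groups were treated in \cite{AGMO}. The closest work is that of Gao and Zhou \cite{GZ}. They assume that the semiflow is hyperbolic and analytic at its self-contact points, and that the weights are continuous there. They prove that on $A^p$ the set $\sigma(A)$ then consists of at most a half-plane and a vertical strip, whose edges are read off from the fixed points. Their Question 1 asks for a description without analyticity.

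We remove all of these hypotheses, hyperbolicity included. There are two main results. Theorem \ref{main} characterizes $\sigma(A)$ by an isoperimetric inequality, and Theorem \ref{ess} gives the essential spectrum and the index. Under regularity assumptions the criterion becomes a formula, which extends that of \cite{GZ} to parabolic semiflows. In general no formula with finitely many parameters is possible (Example \ref{ex}).

Several ideas have precedents. Aleman and Constantin \cite{AC} described spectra of integration operators through a condition on an associated weight. Analytic and real Poincar\'e inequalities on plane domains were compared by Hamilton \cite{Ham} and by Stanoyevitch and Stegenga \cite{SS}. The passage from isoperimetric to Poincar\'e inequalities is due to Maz'ya and Cheeger \cite{Che,Maz}. Buser \cite{Bus} proved a converse under a curvature bound; in our converse, the boundedness of the semigroup takes the place of that bound.

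Section \ref{prel} fixes the notation and Section \ref{res} states the results. Section \ref{flows} contains estimates for semiflows and semicocycles. In Section \ref{sets} we approximate sets of finite perimeter by holomorphic functions. The theorems are proved in Section \ref{proofs} and the corollaries in Section \ref{cors}. Section \ref{further} contains the example and two questions.

\section{Preliminaries}\label{prel}

Let $1\le p<\infty$, $\nu>-1$ and $s=(2+\nu)/p$. Put $dV_\nu=(1-|z|^2)^\nu dV$, where $dV$ is area measure. We write $\|\cdot\|$ for the norm of $L^p(dV_\nu)$ and $X=A^p_\nu$ for its holomorphic subspace. Polynomials are dense in $X$, the norm of $k_a(z)=(1-|a|^2)^s(1-\bar az)^{-2s}$ does not depend on $a\in\D$, and
\begin{equation}\label{growth}
|f(z)|+(1-|z|^2)|f'(z)|\le C(1-|z|^2)^{-s}\|f\|,\qquad f\in X;
\end{equation}
see \cite{HKZ}. The letters $C,c$ denote positive constants.

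Throughout, $T_t=u_tC_{\varphi_t}$ is a $C_0$-semigroup on $X$, and the semiflow $(\varphi_t)$ is not identically the identity. By the Berkson--Porta formula \cite{BCD}, its infinitesimal generator is
$$G(z)=(z-\zeta_0)(\bar\zeta_0z-1)P(z),\qquad \Re P\ge0,$$
where $\zeta_0$ is the Denjoy--Wolff point and $P$ has no zeros. There is a holomorphic $g$ with $u_t=\exp\int_0^tg\circ\varphi_\tau\,d\tau$, and the generator $A$ is the restriction of
$$Lf=Gf'+gf$$
to $D(A)=\{f\in X:Lf\in X\}$; see \cite{Ko} and \cite[Sections 4 and 6]{GZ}. The formula for $T_t$ makes sense for any function on $\D$. For every holomorphic $f$ we have, pointwise,
\begin{equation}\label{duh}
e^{-\lambda t}T_tf-f=\int_0^te^{-\lambda\tau}T_\tau(L-\lambda)f\,d\tau .
\end{equation}
We now define open sets $U\subset U_0$ and a zero-free solution $E_\lambda$ of $LE_\lambda=\lambda E_\lambda$ on $U_0$.

\emph{Non-elliptic case: $|\zeta_0|=1$.} Let $h$ be the Koenigs function, which is univalent and satisfies $h'=1/G$, and let $\Omega=h(\D)$. Put
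$$U=U_0=\D,\qquad v=\exp\int_0^z\frac gG,\qquad E_\lambda=\frac{e^{\lambda h}}{v}.$$

\emph{Elliptic case: $\zeta_0\in\D$.} After conjugating by an automorphism, $\zeta_0=0$. Let $\alpha=-G'(0)$, and let $H$ be univalent with $H\circ\varphi_t=e^{-\alpha t}H$. Normalize $H$ so that $1$ is a point of $\partial H(\D)$ nearest to the origin. Then $H$ omits the curve $\{e^{\alpha t}:t\ge0\}$. Hence on $U_0=\{|H|>1\}$ we may fix a branch $h=-\alpha^{-1}\log H$ with bounded imaginary part. Put
$$U=\{|H|>2\},\qquad v=\exp\int_0^z\frac{g-g(0)}G,\qquad E_\lambda=\frac{e^{(\lambda-g(0))h}}{v}.$$

In both cases, for measurable $S\subset U$ let
$$\mu_\lambda(S)=\int_S|E_\lambda|^p\,dV_\nu,\qquad
\Per_\lambda(S)=\int_{\D\cap\partial S}|G|\,|E_\lambda|^p(1-|z|^2)^\nu\,|dz| .$$
Here $\partial S$ is the reduced boundary, and $\Per_\lambda(S)=\infty$ if $S$ does not have locally finite perimeter in $\D$. We use the coarea formula, the Poincar\'e inequality for $BV$ functions, and the subadditivity of perimeter under Boolean operations; see \cite{EG}. In the coordinate $w=h(z)$, these two quantities are area and length with the same weight
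$$W_\lambda(w)=|G(z)|^2|E_\lambda(z)|^p(1-|z|^2)^\nu .$$

\begin{definition}
A set $S\subset U$ is \emph{admissible} if $\mu_\lambda(S)<\infty$ and, in the non-elliptic case, $\mu_\lambda(S)\le\mu_\lambda(\D)/2$. The \emph{isoperimetric constant} is
$$I(\lambda)=\inf\{\Per_\lambda(S)/\mu_\lambda(S): S\text{ admissible},\ \mu_\lambda(S)>0\},$$
with $\inf\emptyset=\infty$. The \emph{number of ends} $N(\lambda)\in\{0,1,\dots,\infty\}$ is the supremum of the number of disjoint subsets of $U$ that have infinite measure and finite perimeter.
\end{definition}

Finally, $\sigma_e(A)$ is the set of $\lambda$ for which $\lambda-A$ is not Fredholm.

\section{Main results}\label{res}

\begin{theorem}\label{main}
Let $A$ be the generator of a weighted composition $C_0$-semigroup on $A^p_\nu$, as above.
\begin{enumerate}
\item If the semiflow is hyperbolic or parabolic, then $\lambda\notin\sigma(A)$ if and only if $\mu_\lambda(\D)=\infty$ and there is $C$ such that
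$$\min\{\mu_\lambda(S),\mu_\lambda(\D\setminus S)\}\le C\Per_\lambda(S)\qquad\text{for all }S\subset\D .$$
\item If the semiflow is elliptic, then $\lambda\notin\sigma(A)$ if and only if $\lambda\ne g(0)-n\alpha$ for $n=0,1,2,\dots$ and there is $C$ such that
\begin{equation}\label{dir}
\mu_\lambda(S)\le C\Per_\lambda(S)\qquad\text{for all }S\subset U .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ess}
In the same setting,
$$\sigma_e(A)=\{\lambda: I(\lambda)=0\ \text{ or }\ N(\lambda)=\infty\}.$$
For $\lambda\notin\sigma_e(A)$, the index of $\lambda-A$ is $1-N(\lambda)$ in the non-elliptic case and $-N(\lambda)$ in the elliptic case.
\end{theorem}

We single out three consequences. The first gives the shape of the spectrum in the elliptic case.

\begin{corollary}\label{ell}
Let the semiflow be elliptic, and let $\gamma\in[-\infty,\infty)$ be the infimum of the real $\lambda$ that satisfy \eqref{dir}. Then
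$$\sigma(A)=\{\lambda:\Re\lambda\le\gamma\}\cup\{g(0)-n\alpha:n\ge0\}.$$
\end{corollary}

A \emph{standard end} is the part outside a large disk centered at $0$ of a horizontal half-strip, or of a sector with vertex $0$ and opening at most $\pi$. Its \emph{cone} is the closed ray, or the closed sector, of its directions at infinity. We say that $\Omega$ has \emph{regular ends} if, apart from a bounded set, it is a disjoint union of open sets $\Gamma_0,\dots,\Gamma_m$, each the image of a standard end under a bi-Lipschitz diffeomorphism whose differential tends to the identity at infinity. Let $\mathcal C_j$ be the corresponding cones.

\begin{corollary}\label{reg}
Let $\nu=0$, let the semiflow be non-elliptic, and let $\Omega$ have regular ends. Suppose there are $\gamma_j\in\C$ such that, for each $t\ge0$,
$$u_t(z)\varphi_t'(z)^{-2/p}\to e^{\gamma_jt}\qquad\text{as }h(z)\to\infty\text{ in }\Gamma_j .$$
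Put $\Lambda_j=\{\lambda:\Re((\lambda-\gamma_j)e)\le0\text{ for all }e\in\mathcal C_j\}$. Then $\sigma_e(A)=\bigcup_j\partial\Lambda_j$. Off this set, $N(\lambda)=\#\{j:\lambda\notin\Lambda_j\}$, and $\lambda\notin\sigma(A)$ exactly when this number is $1$.
\end{corollary}

\begin{remark}
Under the hypotheses of \cite[Theorem 3.1]{GZ}, the domain $\Omega$ has regular ends by \cite[Theorem 4.1 and Remark 4.2]{GZ}. One end $\Gamma_0$ points to the right and the others to the left. Suppose the exponents of \cite{GZ} at the fixed points are finite; they are then our $\Re\gamma_j$. Arrange that $\Re\gamma_1\ge\Re\gamma_2\ge\cdots$, with missing terms equal to $-\infty$. Corollary \ref{reg} says that $\lambda\notin\sigma(A)$ exactly when
$$\Re\lambda>\max\{\Re\gamma_0,\Re\gamma_1\}\quad\text{or}\quad\Re\gamma_2<\Re\lambda<\min\{\Re\gamma_0,\Re\gamma_1\},$$
which is the theorem of Gao and Zhou. Weights that vanish at a fixed point fall under Theorem \ref{main}, but not under this corollary. In the parabolic case the right-hand end is a sector, and $\Lambda_0$ is a sector or a ray.
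\end{remark}

For $p=2$ we also obtain the nonzero spectrum of each operator $T_t$.

\begin{corollary}\label{ops}
Let the semiflow be non-elliptic. Then $\|(\lambda-A)^{-1}\|\le p/I(\lambda)$ for $\lambda\notin\sigma(A)$. If $p=2$ and $t>0$, then $e^{\lambda t}\notin\sigma(T_t)$ if and only if
$$N(\lambda+2\pi in/t)=1\ \text{ for all }n\in\mathbb Z\qquad\text{and}\qquad\inf_{n\in\mathbb Z}I(\lambda+2\pi in/t)>0 .$$
\end{corollary}

\begin{remark}
If $(\varphi_t)$ consists of rotations, then $U=\emptyset$ and $e^{-g(0)t}T_t$ is periodic. The mean of $e^{-g(0)t}u_t$ over a period is $1/v$, so all the eigenfunctions $z^n/v$ lie in $X$. The spectrum of the generator of a periodic group consists of simple poles of the resolvent \cite[Section IV.2]{EN}. Hence $\sigma(A)=\{g(0)-n\alpha:n\ge0\}$ and $\sigma_e(A)=\emptyset$, as asserted. From now on we assume $\Re\alpha>0$ in the elliptic case.
\end{remark}

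\section{Semiflows and semicocycles}\label{flows}

In Sections \ref{flows}--\ref{proofs} we fix $\lambda$. Replacing $g$ by $g-\lambda$, we assume that $\lambda=0$, and we write $E,\mu,\Per,W,I,N$. Put
$$Y=\{f\text{ holomorphic on }\D: Lf\in X\},\qquad \delta(z)=\frac{1-|z|^2}{|G(z)|}.$$
Thus $D(A)=Y\cap X$, and $1/\delta$ is the hyperbolic speed of the semiflow. The Berkson--Porta formula gives $(1-|z|^2)|G'|\le C|G|$ on $U_0$. In the elliptic case it also shows that $\delta$ is bounded on $U_0$.

We have $L(EF)=EGF'$ for $F$ holomorphic on $U_0$. An orbit that leaves $U_0$ never returns. So, extending $E$ by zero,
\begin{equation}\label{shift}
T_t(EF)=E\cdot F\circ\varphi_t\qquad\text{for every function $F$ vanishing off }U_0 .
\end{equation}

\begin{lemma}\label{gprime}
On $U_0$ we have $(1-|z|^2)|g'|\le C(1+1/\delta+|g|)$.
\end{lemma}

\begin{proof}
Fix $a$; in the elliptic case we may assume that $|a|$ is close to $1$. Then $\delta\asymp\delta(a)$ on the hyperbolic disk of radius $2$ about $a$. Let $D$ be the concentric disk of radius $1$, and let $\tau=\eta\min\{1,\delta(a)\}$ with a small constant $\eta$. Up to time $\tau$, points of $D$ move a hyperbolic distance less than $1$.

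Applying \eqref{growth} to $T_tk_{\varphi_t(z)}$ gives
$$|u_t(z)|\le C\Bigl(\frac{1-|\varphi_t(z)|^2}{1-|z|^2}\Bigr)^s,\qquad0\le t\le1 .$$
So $\ell_t=\int_0^tg\circ\varphi_r\,dr$ satisfies $\Re\ell_t\le C_0$ on $D$ for $t\le\tau$. Put $M=2C_0-\Re\ell_\tau(a)$. Since $\ell_\tau=\ell_t+\ell_{\tau-t}\circ\varphi_t$, we have $C_0-\Re\ell_t(a)\le M$. The Schwarz lemma for maps into a half-plane gives $(1-|a|^2)|\ell_t'(a)|\le C_1M$, with $C_1$ absolute.

Now integrate the identity $G\ell_t'=g\circ\varphi_t-g$ over $[0,\tau]$. If $C_1\eta\le1$, we get
$$|\ell_\tau(a)-\tau g(a)|\le C_1M\tau/\delta(a)\le M,$$
and hence $\tau\Re g(a)\le2C_0$. Thus $\Re g\le C(1+1/\delta)$. A second use of the Schwarz lemma, now for $g$ on $D$, finishes the proof.
\end{proof}

\begin{lemma}\label{nondeg}
If $A$ is Fredholm, or if $I>0$, then there is $b>0$ such that
\begin{equation}\label{B}
|g|+1/\delta\ge b\quad\text{on }U_0 .
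\end{equation}
\end{lemma}

\begin{proof}
If \eqref{B} fails, the semiflow is non-elliptic and there are $a_n$ with $g(a_n)\to0$ and $\delta(a_n)\to\infty$. The functionals $l_n(f)=(1-|a_n|^2)^sf(a_n)$ have norms bounded below and tend to $0$ pointwise on $X$. By \eqref{growth},
\begin{equation}\label{eval}
|l_n(Af)|\le C\bigl(|g(a_n)|+1/\delta(a_n)\bigr)\|f\| .
\end{equation}
If the range of $A$ had finite codimension, the open mapping theorem would give $\|l_n\|\to0$. So $A$ is not Fredholm.

Next fix $R$. By Koebe's theorem, $\delta\circ h^{-1}$ is comparable to the distance to $\partial\Omega$. So for large $n$ the disks $B(h(a_n),R)$ lie in $\Omega$, and $\delta\to\infty$ uniformly on them. Lemma \ref{gprime} and Gronwall's inequality show that $g\to0$ uniformly on them as well. Hence $|\nabla\log W|\le p|g|+C/\delta\to0$ there. Each of these disks contains two disjoint disks of radius $R/2$, one of which is admissible. Therefore $I\le4/R$ for every $R$.
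\end{proof}

\begin{lemma}\label{core}
In the elliptic case let $K=\{|H|\le1/2\}$ and $R>1$. Then $\mu(\{1<|H|<R\})<\infty$, and
$$\|f1_{\{|H|<R\}}\|\le C\bigl(\|Lf\|+\sup\nolimits_K|f|\bigr),\qquad f\in Y .$$
\end{lemma}

\begin{proof}
For large $t$, the map $\varphi_t$ sends $\{|H|<R\}$ into the compact set $K$. Since $u_t=T_t1\in X$, the estimate follows from \eqref{duh}. The identity $T_t(1/v)=e^{g(0)t}/v$ gives $|1/v|\le C|u_t|$ on $\{|H|<R\}$. As $h$ is bounded on $\{1<|H|<R\}$, this set has finite measure.
\end{proof}

\begin{lemma}\label{formal}
In the non-elliptic case $L:Y\to X$ is onto, with kernel $\C E$. In the elliptic case it is bijective unless $g(0)=n\alpha$ for an integer $n\ge0$; in that event its kernel is one-dimensional and its range is a closed hyperplane.
\end{lemma}

\begin{proof}
The first statement follows from $L(EF)=EGF'$. In the elliptic case $L(H^n/v)=(g(0)-n\alpha)H^n/v$. So $Lf=\psi$ is solved near $0$ by expanding $v\psi$ in powers of $H$, the only possible obstruction being one Taylor coefficient. Local solutions extend to $\D$, because $G$ has no other zero.
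\end{proof}

The next lemma is the argument of Maz'ya and Cheeger.

\begin{lemma}\label{cheeger}
Suppose $I>0$. Let $f\in Y$ satisfy $\mu(U\cap\{|f/E|>t\})<\infty$ for all $t>0$, as is the case when $f\in D(A)$. Then $f\in X$. Moreover,
\begin{align}
\|f\|&\le(p/I)\|Lf\|&&\text{(non-elliptic case, $\mu(\D)=\infty$)},\label{ap1}\\
\|f\|&\le C(1+1/I)\bigl(\|Lf\|+\sup\nolimits_K|f|\bigr)&&\text{(elliptic case)}.\label{ap2}
\end{align}
In all cases $A$ has closed range.
\end{lemma}

\begin{proof}
Let $F\ge0$ be locally Lipschitz on $\D$, with $\{F>t\}$ admissible for all $t>0$. The truncations $F_n=\min\{(F-1/n)_+,n\}$ lie in $L^p(\mu)$, and the coarea formula gives
$$I\int F_n^p\,d\mu\le p\int F_n^{p-1}|G\nabla F_n|\,d\mu .$$
By H\"older's inequality and monotone convergence, $\|EF\|\le(p/I)\|EG\nabla F\|$.

For \eqref{ap1} take $F=|f/E|$. For \eqref{ap2} take $F=\theta(|H|)|f/E|$, where $\theta$ is Lipschitz, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$, and use $|GH'|=|\alpha H|$ and Lemma \ref{core}. Either estimate implies closed range, since restriction to $K$ is a compact operator.

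In the remaining case the semiflow is non-elliptic and $\mu(\D)<\infty$. Subtract medians from the real and imaginary parts of $f/E$, and take for $F$ the positive and negative parts of the results. This gives $f\in X$ for every $f\in Y$, so $A$ is onto.
\end{proof}

\section{Sets of finite perimeter}\label{sets}

Throughout this section we assume \eqref{B}. The difficulty is that $|E|$ may vary enormously on a small hyperbolic disk. We overcome it by taking averages a little way uphill.

For a small $\epsilon>0$, take a Whitney partition of $\D$ into dyadic squares $Q$ with centers $z_Q$, such that $r_Q=\epsilon(1-|z_Q|^2)$ satisfies $cr_Q\le\operatorname{diam}Q\le r_Q/2$. Put $B_Q=B(z_Q,r_Q)$ and $\widehat B_Q=B(z_Q,20r_Q)$. The disks $\widehat B_Q$ have bounded overlap. Write $Q'\sim Q$ if $B_Q$ meets $B_{Q'}$; then $|r_{Q'}/r_Q-1|\le1/100$.

Let $\mathcal Q$ be the family of squares for which $\widehat B_Q$ meets $U$. For these squares $\widehat B_Q\subset U_0$ if $\epsilon$ is small, because in the elliptic case $(1-|z|^2)|H'/H|=|\alpha|\delta$ is bounded on $U_0$.

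Let $\Phi=E'/E=-g/G$ and $\kappa=1+(1-|z|^2)|\Phi|=1+\delta|g|$. Condition \eqref{B} says that $b\delta\le\kappa$. Hence Lemma \ref{gprime} gives $(1-|z|^2)^2|\Phi'|\le C\kappa$. Write $\kappa_Q$ and $\delta_Q$ for the values at $z_Q$. By Gronwall's inequality we can fix $\epsilon$ so that
\begin{equation}\label{slow}
|\Phi-\Phi(z_Q)|\le\frac{\kappa_Q}{200(1-|z_Q|^2)}\quad\text{on }\widehat B_Q,\qquad Q\in\mathcal Q .
\end{equation}
Constants may now depend on $\epsilon$. Choose $e_Q$ of modulus $1$ with $e_Q\Phi(z_Q)\ge0$ (arbitrarily if $z_Q\notin U_0$), and put $B_Q^+=B_Q+10r_Qe_Q$. Given a function $F$, let $c_Q$ be its mean over $B_Q^+$ with respect to area, and let
$$o_Q=\max_{Q'\sim Q}|c_{Q'}-c_Q|,\qquad m_Q=r_Q^{2+\nu}\sup_{B_Q}|E|^p .$$
Note that $B_{Q'}^+\subset\widehat B_Q$ whenever $Q'\sim Q$.

\begin{lemma}\label{local}
Let $Q\in\mathcal Q$. There is a disk $D_Q\subset\widehat B_Q$ containing $B^+_{Q'}$ for all $Q'\sim Q$, such that
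\begin{equation}\label{up}
\sup_{B_Q}|E|\le Ce^{-c\kappa_Q}\inf_{D_Q}|E| .
\end{equation}
Moreover, for $q\in\{1,p\}$ and smooth $F$,
\begin{equation}\label{loc}
\int_{B_Q}|F-c_Q|^qd\mu+m_Qo_Q^q\le C\Bigl(\frac{\delta_Q}{\kappa_Q}\Bigr)^q\int_{\widehat B_Q}|G\nabla F|^qd\mu .
\end{equation}
For $q=1$ this extends to functions of bounded variation.
\end{lemma}

\begin{proof}
Write $r=r_Q$ and $e=e_Q$. Along with \eqref{up} we show that
\begin{equation}\label{up2}
|E(z)|\le Ce^{-c\kappa_Qt/r}|E(z+te)|,\qquad z\in B_Q,\quad0\le t\le10r .
\end{equation}
If $\kappa_Q\le2$, then $|E|$ is comparable to a constant on $\widehat B_Q$, and we take $D_Q=\widehat B_Q$.

If $\kappa_Q>2$, then $r|\Phi(z_Q)|\ge\epsilon\kappa_Q/2$, and \eqref{slow} gives $|\Phi-\Phi(z_Q)|\le|\Phi(z_Q)|/100$ on $\widehat B_Q$. This yields \eqref{up2}, and also $|e_{Q'}-e|\le1/50$ for $Q'\sim Q$. So $D_Q=B(z_Q+10re,4r)$ contains all the disks $B_{Q'}^+$. For $z\in B_Q$ and $z'\in D_Q$, integration along $[z,z']$ gives
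$$\log|E(z')/E(z)|\ge(10-5-0.15)\,r|\Phi(z_Q)|\ge2\epsilon\kappa_Q,$$
which proves \eqref{up}.

The Poincar\'e inequality on $D_Q$ gives
$$\int_{B_Q^+}|F-c_Q|^qdV+r^2o_Q^q\le Cr^q\int_{D_Q}|\nabla F|^qdV .$$
Multiplying by $r^\nu\sup_{B_Q}|E|^p$ and using \eqref{up}, we obtain
$$\int_{B_Q}|F(z+10re)-c_Q|^qd\mu(z)+m_Qo_Q^q\le C(r/\kappa_Q)^q\int_{\widehat B_Q}|\nabla F|^qd\mu .$$
Also $|F(z)-F(z+10re)|\le\int_0^{10r}|\nabla F(z+te)|\,dt$. By Minkowski's inequality and \eqref{up2}, the integral $\int_{B_Q}|F(z)-F(z+10re)|^qd\mu$ obeys the same bound. Since $r\asymp\delta_Q|G|$ on $\widehat B_Q$, this is \eqref{loc}. The extension to $BV$ follows by mollification.
\end{proof}

The operators $T_t$ need not be bounded on $L^p(dV_\nu)$, so we use the stronger norm
$$\|\psi\|_*^p=\sum_Qr_Q^{2+\nu}\sup_Q|\psi|^p .$$

\begin{lemma}\label{star}
\begin{enumerate}
\item For Borel functions $\psi$ we have $\|T_t\psi\|\le C\|\psi\|_*$, locally uniformly in $t\ge0$.
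\item If $\psi$ is smooth and $\|(1-|z|^2)\psi\|_*<\infty$, there is $y$ with $\bar\partial y=\psi$ and $\|y\|_*\le C\|(1-|z|^2)\psi\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $|k_{z_Q}|^p\asymp r_Q^{-2-\nu}$ on $Q$, the bound for $\|T_tk_{z_Q}\|$ gives $\int_{\varphi_t^{-1}(Q)}|u_t|^pdV_\nu\le Cr_Q^{2+\nu}$. Now sum over $Q$.

(2) Fix an integer $n>\nu+1$ and use the standard solution
$$y(z)=\frac1\pi\int_\D\frac{\psi(\zeta)}{z-\zeta}\Bigl(\frac{1-|\zeta|^2}{1-\bar\zeta z}\Bigr)^ndV(\zeta).$$
Let $\psi^*=\sum_Qr_Q\sup_Q|\psi|\,1_Q$. Since $\int_Q|z-\zeta|^{-1}dV(\zeta)\le Cr_Q^2|1-\bar z_Qz|^{-1}$,
$$|y(z)|\le C\int_\D\psi^*(\zeta)\frac{(1-|\zeta|^2)^{n-1}}{|1-\bar\zeta z|^{n+1}}\,dV(\zeta).$$
The right side is comparable to a constant on each square. It defines a bounded operator on $L^p(dV_\nu)$, because $0<\nu+1<pn$ \cite[Theorem 1.9]{HKZ}.
\end{proof}

\begin{proposition}\label{fS}
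For every $S\subset U$ of finite perimeter there is $f_S\in Y$ with
$$\|f_S-E1_S\|^p+\|Lf_S\|^p\le C\Per(S).$$
\end{proposition}

\begin{proof}
Let $(\theta_Q)$ be a smooth partition of unity with $\theta_Q$ supported in $B_Q$ and $|\nabla\theta_Q|\le C/r_Q$. Form $c_Q$ and $o_Q$ for $F=1_S$, and put $\chi=\sum c_Q\theta_Q$. Then $0\le\chi\le1$ and $o_Q\le1$, and $\chi=0$ on $B_Q$ for $Q\notin\mathcal Q$. On $Q$ we have $|\chi-c_Q|\le o_Q$ and $|\nabla\chi|\le Co_Q/r_Q$. Since $\delta_Q/\kappa_Q\le\min\{1/b,\delta_Q\}$, summing \eqref{loc} with $q=1$ gives
$$\int|\chi-1_S|\,d\mu+\sum_{Q\in\mathcal Q}m_Qo_Q(1+1/\delta_Q)\le C\Per(S).$$
Consequently each of
$$\|E\chi-E1_S\|^p,\qquad\|(1-|z|^2)E\,\bar\partial\chi\|_*^p,\qquad\bigl\|E\,|G\nabla\chi|^{1/p}\bigr\|_*^p$$
is at most $C\Per(S)$. By Lemma \ref{star}(2) there is $y$ with $\|y\|_*^p\le C\Per(S)$ such that $f_0=E\chi-y$ is holomorphic on $\D$.

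Let $0\le t\le1$. By \eqref{shift}, the bound $0\le\chi\le1$ and Lemma \ref{star}(1),
\begin{align*}
\|T_t(E\chi)-E\chi\|^p&\le\int|\chi\circ\varphi_t-\chi|\,d\mu\le\int_0^t\!\!\int|G\nabla\chi|\circ\varphi_\tau\,d\mu\,d\tau\\
&=\int_0^t\bigl\|T_\tau\bigl(E\,|G\nabla\chi|^{1/p}\bigr)\bigr\|^pd\tau\le C\Per(S).
\end{align*}
Also $\|T_ty\|\le C\|y\|_*$. Hence $\|T_tf_0-f_0\|^p\le C\Per(S)$. The function $f_S=\int_0^1T_tf_0\,dt$ satisfies $Lf_S=T_1f_0-f_0$, so it has the required properties.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{ess}}\label{proofs}

We shall identify $N$ with the dimension of $Y/D(A)$.

\begin{claim}\label{nec}
Assume \eqref{B}. Then $N\le\dim Y/D(A)$. If in addition $A$ has closed range, then $I>0$.
\end{claim}

\begin{proof}
Let $S_1,\dots,S_n$ be disjoint sets of infinite measure and finite perimeter. Then $\sum a_jf_{S_j}\in X$ only if $\sum a_j1_{S_j}\in L^p(\mu)$, that is, only if all $a_j$ vanish. This proves the first statement.

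Now let $A$ have closed range, and let $S$ be admissible with finite perimeter. Then $f_S\in D(A)$, so there is $f_1\in\ker A$ with $\|f_S-f_1\|\le C\|Lf_S\|$. Hence
$$\|E1_S-f_1\|^p\le C\Per(S).$$
In the non-elliptic case $f_1=aE$ for a constant $a$. The left side is then at least $2^{-p}\min\{\mu(S),\mu(\D\setminus S)\}=2^{-p}\mu(S)$. In the elliptic case, $\dim\ker A\le1$ gives $\|f_1\|^p\le C\|f_11_{\D\setminus U}\|^p\le C\Per(S)$. In both cases $\mu(S)\le C\Per(S)$.
\end{proof}

For the converse we need functions in $Y$ to have a limit along each end. This does not follow from the coarea formula when $p>1$, since a gradient in $L^p(\mu)$ need not lie in $L^1(\mu)$. It will be enough to treat right-hand sides in
$$\mathcal N=\{\psi\in H^\infty:\ \psi/G\text{ is bounded on }U_0\}.$$
This subspace is dense in $X$. Indeed, the functions
$$\frac{nP}{1+nP}\Bigl(\frac{n(1-\bar\zeta_0z)}{1+n(1-\bar\zeta_0z)}\Bigr)^2$$
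belong to $\mathcal N$, are bounded by $1$ and tend to $1$ pointwise, and we may multiply them by polynomials.

\begin{claim}\label{limit}
Suppose $I>0$. Let $S\subset U$ have infinite measure and finite perimeter, and suppose it cannot be split into two such sets. If $f\in Y$ and $Lf\in\mathcal N$, there is $a\in\C$ such that
$$\mu(S\cap\{|f/E-a|>\eta\})<\infty\qquad\text{for every }\eta>0 .$$
\end{claim}

\begin{proof}
By Lemma \ref{nondeg}, \eqref{B} holds. Let $F$ be the real or the imaginary part of $f/E$, so that $|EG\nabla F|=|Lf|$. Form $c_Q$ and $o_Q$ for $F$, and let $\xi=\sum_{Q\in\mathcal Q}c_Q1_Q$. By \eqref{loc} with $q=p$, we have $F-\xi\in L^p(U,\mu)$. So it suffices to prove the corresponding assertion for $\xi$.

Put $\varrho_Q=m_Q/\delta_Q$. The weighted length of $\partial Q$ is at most $C\varrho_Q$. We have $o_Q\le Cr_Q\sup_{D_Q}|\nabla F|$, so \eqref{up} gives
$$o_Q\varrho_Q^{1/p}\le Cr_Q^{1+(1+\nu)/p}\sup_{D_Q}\bigl(|Lf|^{1/p}|Lf/G|^{1-1/p}\bigr)\le Cr_Q^{1+(1+\nu)/p}.$$
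These numbers are summable, because $\nu>-1$. Let $\varrho(t)$ be the sum of $\varrho_Q$ over those $Q\in\mathcal Q$ with $|c_Q-t|\le o_Q$. By the subadditivity of $x\mapsto x^{1/p}$,
\begin{equation}\label{sum}
\int_{\mathbb R}\varrho(t)^{1/p}dt\le2\sum_{Q\in\mathcal Q}o_Q\varrho_Q^{1/p}<\infty .
\end{equation}

The sets $S_t^+=S\cap\{\xi>t\}$ and $S_t^-=S\cap\{\xi\le t\}$ have perimeter at most $\Per(S)+C\varrho(t)$. Thus, for almost every $t$, exactly one of them has finite measure. That one is admissible, so its measure is at most $(\Per(S)+C\varrho(t))/I$.

By \eqref{sum}, $\varrho(t)\le1$ along sequences tending to $+\infty$ and to $-\infty$. On the other hand, $\mu(S_t^-)\to\infty$ as $t\to+\infty$, and $\mu(S_t^+)\to\infty$ as $t\to-\infty$. So $\mu(S_t^+)<\infty$ for some $t$, and $\mu(S_t^-)<\infty$ for some $t$. Hence $t_0=\inf\{t:\mu(S_t^+)<\infty\}$ is finite, and $\mu(S\cap\{|\xi-t_0|>\eta\})<\infty$ for every $\eta>0$.
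\end{proof}

\begin{claim}\label{suff}
If $I>0$ and $N<\infty$, then $\dim Y/D(A)=N$.
\end{claim}

\begin{proof}
Choose disjoint sets $S_1,\dots,S_N$ of infinite measure and finite perimeter. By maximality, Claim \ref{limit} applies to each of them. Also $U\setminus\bigcup S_j$ has finite measure. In the non-elliptic case this is because it has finite perimeter. In the elliptic case, Lemma \ref{core} and the coarea formula provide $R>2$ for which $\{|H|>R\}$ has finite perimeter. Then $\{|H|>R\}\setminus\bigcup S_j$ has finite measure, and so does $U\cap\{|H|\le R\}$.

Let $Y_0=D(A)+\operatorname{span}\{f_{S_1},\dots,f_{S_N}\}$. Suppose $f\in Y$ and $Lf\in\mathcal N$, and let $a_j$ be the number that Claim \ref{limit} attaches to $S_j$. By Proposition \ref{fS}, the function $f-\sum a_jf_{S_j}$ satisfies the hypothesis of Lemma \ref{cheeger}. Hence $f\in Y_0$. In particular $\ker L\subset Y_0$ and $\mathcal N\cap LY\subset LY_0$.

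By Lemma \ref{formal}, $LY$ is closed and of codimension at most one, so $\mathcal N\cap LY$ is dense in it. By Lemma \ref{cheeger}, $LY_0$ is closed. Therefore $LY_0=LY$, and so $Y_0=Y$. The reverse inequality for the dimension is in Claim \ref{nec}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ess}}]
If $A$ is Fredholm, then \eqref{B} holds by Lemma \ref{nondeg}, and $Y/D(A)$ is finite-dimensional. Claim \ref{nec} gives $I>0$ and $N<\infty$.

Conversely, let $I>0$ and $N<\infty$. By Claim \ref{suff}, $A$ is the restriction of $L:Y\to X$ to a subspace of codimension $N$. By Lemma \ref{formal}, $L$ has index $1$ in the non-elliptic case and $0$ in the elliptic case. The range of $A$ is closed, so $A$ is Fredholm with the stated index.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The condition in (1) is equivalent to $I>0$ and $N=1$. By Theorem \ref{ess}, this means that $A$ is Fredholm of index $0$. In that event $E\notin X$, so $A$ is injective and hence invertible.

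Likewise, \eqref{dir} is equivalent to $I>0$ and $N=0$, that is, to $A$ being Fredholm of index $0$. By Lemma \ref{formal}, $A$ is injective if $g(0)\ne n\alpha$ for all $n\ge0$, and it is not onto otherwise.
\end{proof}

\section{Proofs of the corollaries}\label{cors}

We return to the original $g$ and let $\lambda$ vary.

\begin{proof}[Proof of Corollary \ref{ell}]
Since $\Im h$ is bounded, $|E_{a+i\tau}/E_a|$ lies between $e^{-C|\tau|}$ and $e^{C|\tau|}$. So \eqref{dir} depends only on $\Re\lambda$, and $I(a+i\tau)\ge e^{-C|\tau|}I(a)$. By Theorem \ref{main}, the set $J$ of real numbers satisfying \eqref{dir} is open and contains all large numbers. It remains to show that $J$ is an interval.

Let $a_0<a_1$ belong to $J$. Let $\Pi$ be a polynomial whose zeros are the finitely many points $g(0)-n\alpha$ in the strip $a_0\le\Re\lambda\le a_1$. Given $\psi\in X$, write $v\psi=\sum b_nH^n$ on $\{|H|<1\}$. On this set the holomorphic solution of $(\lambda-L)f_\lambda=\psi$ is
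$$f_\lambda=\frac1v\sum_{n\ge0}\frac{b_nH^n}{\lambda-g(0)+n\alpha}.$$
So $\Pi(\lambda)f_\lambda$ is holomorphic in $\lambda$ and grows at most polynomially in the strip, uniformly on $K$. By \eqref{duh}, the same holds on every compact subset of $\D$.

The constant $C$ in \eqref{ap2} does not depend on $\Im\lambda$. Hence $\|\Pi(\lambda)f_\lambda\|\le Ce^{C|\lambda|}$ on the two edges of the strip. Apply the three lines theorem to $e^{\lambda^2}\Pi(\lambda)f_\lambda$ in $L^p(r\D,dV_\nu)$ and let $r\to1$. We obtain $f_\lambda\in X$ whenever $\Pi(\lambda)\ne0$. Thus $\lambda-A$ is bijective at these points, and $[a_0,a_1]\subset J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reg}]
We work on $\Omega$, and we may shrink the ends by bounded sets.

\emph{The weight on an end.} Put $\rho(w)=e^{-\gamma_jw}(vG^{-2/p})(h^{-1}(w))$. Then $W_\lambda=|e^{(\lambda-\gamma_j)w}/\rho|^p$, and by hypothesis $\rho(w+t)/\rho(w)\to1$ as $w\to\infty$ in $\Gamma_j$. The convergence is uniform for $t\in[0,1]$, by the usual argument for slowly varying functions: if $w_n\to\infty$ and $t_n\in[0,1]$, Egorov's theorem gives $s_n\in[1,3]$ for which both $\rho(w_n+s_n)/\rho(w_n)$ and $\rho(w_n+s_n)/\rho(w_n+t_n)$ tend to $1$.

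Hence $\rho_1(w)=\int_0^1\log\rho(w+t)\,dt$ satisfies $\rho_1-\log\rho\to0$ and $\rho_1'\to0$. Transferred to the standard end, $W_\lambda$ is therefore comparable to $e^\Theta$, where
$$\partial_e\Theta\to\Re(\beta e)\quad\text{at infinity},\qquad\beta=p(\lambda-\gamma_j).$$
Where $\delta\to\infty$ in $\Gamma_j$, Cauchy's estimate gives $g-\frac2pG'-\gamma_j=(\log\rho)'\to0$, and so $g\to\gamma_j$. Since $\gamma_j\in\partial\Lambda_j$, condition \eqref{B} holds for $g-\lambda$ whenever $\lambda\notin\bigcup\partial\Lambda_j$.

\emph{Points of $\partial\Lambda_j$.} Here $\Re(\beta\,\cdot)\le0$ on $\mathcal C_j$, with equality at some unit vector $e\in\mathcal C_j$. Intersect the standard end with $B(ne,R)$ and let $n\to\infty$. Up to a constant factor, the weight on this set behaves like $e^{\Re(\beta w)}$. After normalization, the measure is of order $R$ and the perimeter is bounded. The exception is a sector with $\beta=0$, where they are of order $R^2$ and $R$. Of two disjoint such sets one is admissible, so $I(\lambda)=0$.

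\emph{The other points.} Let $\lambda\notin\bigcup\partial\Lambda_j$. We use Hardy's inequality: if $\Theta'\ge c$ on an interval and $\liminf|F|=0$ at its right endpoint, then $\int|F|^qe^\Theta\le C\int|F'|^qe^\Theta$.

If $\lambda\notin\Lambda_j$, choose $e\in\mathcal C_j$ with $\Re(\beta e)>0$, interior to $\mathcal C_j$ in the case of a sector. Hardy's inequality applies along lines in the direction $e$, and the end has infinite measure. If $\lambda$ is interior to $\Lambda_j$, then $\Theta$ decreases linearly along radii (along horizontal lines in a half-strip). The end has finite measure, and Hardy's inequality applies in the inward direction.

Apply these inequalities to $f/E_\lambda$ times a cutoff function on each end. We find a bounded set $B\subset\Omega$, containing $\Omega\setminus\bigcup\Gamma_j$, such that
$$\|f\|\le C\|(\lambda-A)f\|+C\|f1_{h^{-1}(B)}\|,\qquad f\in D(A).$$
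Take $t$ large. By \eqref{duh}, Lemma \ref{star}(1) applied to $f1_{h^{-1}(B+t)}$, and the mean value inequality,
$$\|f1_{h^{-1}(B)}\|\le C\|(\lambda-L)f\|+C\|f1_{h^{-1}(B')}\|$$
for every holomorphic $f$, where $B'$ is a bounded subset of $\bigcup\Gamma_j$. On bounded parts of the ends $W_\lambda\asymp1$. Taking $f=E_\lambda$, we see that $B$ has finite measure. By Rellich's theorem, $f\mapsto f1_{h^{-1}(B')}$ is compact on $D(A)$ with the graph norm. So $\lambda-A$ has closed range, and $I(\lambda)>0$ by Claim \ref{nec}.

It remains to count the ends. Each $\Gamma_j$ with $\lambda\notin\Lambda_j$ contains a set of infinite measure and finite perimeter. Let $S$ be any set of finite perimeter. In every half-strip of direction $e$ inside this standard end, the weight tends to infinity, so $S$ has finite Euclidean perimeter there. Hence $1_S$ is eventually constant along almost every line of direction $e$, and the constant is the same for almost all such lines. By Hardy's inequality with $q=1$, either $S$ or its complement has finite measure in $\Gamma_j$. Therefore $N(\lambda)=\#\{j:\lambda\notin\Lambda_j\}$, and Theorems \ref{main} and \ref{ess} finish the proof.
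\end{proof}

\begin{proof}[Proof of Corollary \ref{ops}]
The resolvent estimate is \eqref{ap1}. Conversely, consider points $\lambda\notin\sigma(A)$ on a vertical line, at which the resolvent is uniformly bounded. Estimate \eqref{eval}, which holds at any point of $\D$, gives \eqref{B} with a uniform $b$. For a fixed space and semiflow, the constants in Lemma \ref{gprime} and Proposition \ref{fS} depend only on $b$ and on $\sup_{t\le1}\|e^{-\lambda t}T_t\|$. So the proof of Claim \ref{nec}, with $f_1=0$, bounds $I(\lambda)$ below uniformly.

On a Hilbert space, $e^{\lambda t}\notin\sigma(T_t)$ if and only if the resolvent exists and is bounded on $\lambda+(2\pi i/t)\mathbb Z$. This is the Gearhart--Pr\"uss theorem \cite{Pr}, and the corollary follows.
\end{proof}

\section{Further remarks}\label{further}

The spectra found in \cite{GZ} depend on three real numbers. The following example shows that nothing of this kind survives for parabolic semiflows.

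\begin{example}\label{ex}
Let $\nu=0$ and $h(z)=(1+z)/(1-z)$, so that $\Omega$ is the right half-plane. Let $\Sigma$ be any closed subset of a left half-plane such that $\Sigma-t\subset\Sigma$ for all $t\ge0$. We construct a semicocycle with
$$\sigma(A)=\sigma_e(A)=\Sigma .$$

Choose a Lipschitz curve $\omega:\mathbb R\to\C$, with real part bounded above and $\omega'(t)\to0$ as $t\to+\infty$, whose finite cluster set at $+\infty$ is $\Sigma$. For instance, at stage $n$ let it visit the first $n$ points of a dense sequence in $\Sigma$, moving along horizontal rays of $\Sigma$ and changing height only where the real part is below $-n$. If $\Sigma=\emptyset$, let it go to $-\infty$. The entire function
$$q(\zeta)=\pi^{-1/2}\int_{\mathbb R}\omega(t)e^{-(\zeta-t)^2}dt$$
has the property that $q(\zeta)-\omega(\Re\zeta)$ and $q'(\zeta)$ are bounded for $|\Im\zeta|\le2$ and tend to $0$ as $\Re\zeta\to+\infty$. So $\tilde g(w)=q(\log(1+w))$ has real part bounded above on $\Omega$, its derivative tends to $0$ at infinity, and its finite cluster set at infinity is $\Sigma$.

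Take $g=\tilde g\circ h+\frac2pG'$. Under the natural isometry of $A^p$ onto $A^p(\Omega)$, the operator $T_t$ becomes $F\mapsto\exp\bigl(\int_0^t\tilde g(\cdot+\tau)d\tau\bigr)F(\cdot+t)$. This is a $C_0$-semigroup, and $\partial_e\log W_\lambda=p\Re((\lambda-\tilde g)e)$. If $\lambda\in\Sigma$, then \eqref{B} fails for $g-\lambda$ along the real axis, so $\lambda\in\sigma_e(A)$.

If $\lambda\notin\Sigma$, the ray $\lambda+[0,\infty)$ has positive distance from $\Sigma$. So there are $\eta,M>0$ such that $\lambda-\tilde g$ stays at distance at least $\eta$ from $(-\infty,0]$ when $\Re w>M$. Put $\vartheta=\arg(\lambda-\tilde g)\in(-\pi,\pi)$ and consider the unit vector field $Z=e^{-i\vartheta/2}$. We have $|\lambda-\tilde g|\cos(\vartheta/2)\ge\eta/2$ and $\operatorname{div}Z\to0$ at infinity. After enlarging $M$,
$$\operatorname{div}(W_\lambda Z)\ge\tfrac\eta4W_\lambda\qquad\text{for }\Re w>M .$$
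The field $Z$ points into this half-plane. The divergence theorem therefore gives $\mu_\lambda(S\cap\{\Re w>M\})\le(4/\eta)\Per_\lambda(S)$ for every $S\subset\Omega$ of finite measure. Since $W_\lambda(w)\le CW_\lambda(w+t)$ for $0\le t\le M$, integration along horizontal segments extends this to $\mu_\lambda(S)\le C\Per_\lambda(S)$. Hence $I(\lambda)>0$ and the total measure is infinite, so $\lambda-A$ is bounded below by \eqref{ap1}.

The same holds along the whole ray $\lambda+[0,\infty)$, which reaches the resolvent set. Boundary points of the spectrum are approximate eigenvalues, so $\lambda\notin\sigma(A)$.
\end{example}

Two natural problems are not settled here. Our summation over squares needs $\nu>-1$, and Corollary \ref{ops} relies on a Hilbert space theorem.

\medskip\noindent\textbf{Question 1.} What is the analogue of Theorem \ref{main} on the Hardy spaces?

\medskip\noindent\textbf{Question 2.} Does the description of $\sigma(T_t)\setminus\{0\}$ in Corollary \ref{ops} hold for $p\ne2$?

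\end{document}
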